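\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}

\newcommand{\rp}{\mathbf{r}}
\newcommand{\qv}{\mathbf{q}}
\newcommand{\Kv}{\mathbf{K}}
\newcommand{\Lo}{\hat{\mathcal{L}}}
\newcommand{\Mo}{\hat{\mathcal{M}}}
\newcommand{\Do}{\hat{\mathcal{D}}}
\newcommand{\So}{\hat{\mathcal{S}}}
\newcommand{\Co}{\hat{\mathcal{C}}}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Exact self-organized phases and sharp stability boundaries
in cold atoms with optical feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cold atoms facing a feedback mirror form hexagons, stripes and honeycombs, so far described by
simulations and by Ginzburg-Landau equations valid close to threshold. We show that the fractional
Talbot effect provides exact solutions of the full nonlinear model for all three phases, and for two
further ones with checkerboard and kagome structure. Linearly stable stripes are proved to exist at
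every pump above threshold. At strong pump we obtain the stability boundaries of stripes, honeycombs
and kagome states in closed form, allowing for perturbations of any wavevector. When higher Talbot
orders are filtered out, we derive the complete amplitude equations around the inversion-symmetric
point. They are nonvariational and contain a conserved density mode, and their sideband stability
problem can be solved analytically.
\end{abstract}

\maketitle

Light scattered by a cold gas exerts forces on the atoms that scatter it, and this feedback can order
the gas in space \cite{Ritsch2013,Ackemann2021}. The single-feedback-mirror (SFM) scheme
\cite{Firth1990,DAlessandro1992} is among the simplest settings for this process, because refraction
takes place in a thin cloud and diffraction in the free space behind it. Optomechanical
self-structuring has been observed in this geometry \cite{Labeyrie2014}, and the same coupling
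underlies proposals for supersolids and quasicrystals in quantum gases
\cite{Robb2015,Zhang2018,He2026}.

The selection among the possible lattices was addressed by Baio \textit{et al.} \cite{Baio2021}. Their
simulations show density hexagons ($\mathbf{H}^+$), stripes ($\mathbf{S}$) and honeycombs
($\mathbf{H}^-$) for increasing susceptibility $\chi$. They explained this sequence with three real
Ginzburg-Landau amplitude equations (AEs), whose quadratic coefficient vanishes at $\chi=1$. To our
knowledge, this remains the most complete theory of these phases. It is restricted to small amplitudes
and tests stability within three fixed modes. It also leaves aside the infinitely many Talbot orders
that reach threshold together in a thin medium \cite{Huang2005,Firth2017}.

In this Letter, we use that degeneracy to solve the model of Ref.~\cite{Baio2021} at finite amplitude.
We find exact stationary states and prove their linear stability in explicit domains extending to
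infinite pump, where the cloud acts as a self-assembled Talbot array illuminator. The optics of such
gratings is well known \cite{Guigay1971,Lohmann1990,Arrizon1993,Guo2007}; our contribution is their
self-consistency and stability as atomic structures. We then treat the opposite situation, in which a
filter removes the degeneracy, and obtain the $\mathbf{S}$ and $\mathbf{H}^\pm$ boundaries near
$\chi=1$ with all sidebands included.

We adopt the overdamped model of Ref.~\cite{Baio2021}. A thin cloud with optical density $b_0$ and
temperature $T$ is driven at wavenumber $k_0$, saturation parameter $I$ and detuning $\Delta$, the last
in units of half the linewidth $\Gamma$. A mirror of reflectivity $R$ is placed at distance $d$. We
measure lengths in units of $1/q_c$, where $q_c^2=\pi k_0/2d$, and time in units of $1/Dq_c^2$, where
$D$ is the diffusivity. The density $n(\rp,t)$, normalized to unit mean, then obeys:
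\begin{equation}
\begin{gathered}
\partial_t n=\nabla\cdot(n\nabla h),\\
h=\ln n+\frac{p}{2\chi}|E|^2,\qquad E=\Lo\,e^{i\chi n}.
\end{gathered}
\label{model}
\end{equation}
Here $\chi=b_0\Delta/2(1+\Delta^2)$, and $p=2\sigma RI\chi$, with $\sigma=\hbar\Gamma\Delta/4k_BT$, is
the pump relative to threshold. $E$ is the normalized backward field, and the unitary propagator $\Lo$
multiplies $e^{i\qv\cdot\rp}$ by $e^{i\Theta}$, with $\Theta=\pi q^2/2$. Stationary states are Gibbs
distributions, for which $h$ is constant \cite{Tesio2012}. Modulations of the uniform state grow at the
rate $q^2(p\sin\Theta-1)$, so that all the rings $q^2=1,5,9,\dots$ become unstable at $p=1$.

Consider first a profile $n(x)$ with the critical period $2\pi$. The propagator equals $1$ on its even
harmonics and $i$ on its odd ones. With $\hat T_a$ the translation by $a$, this gives the
quarter-Talbot identities \cite{Guigay1971}:
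\begin{equation}
\begin{gathered}
\Lo=\tfrac12(1+i)+\tfrac12(1-i)\hat T_\pi,\\
|E|^2=1-\sin[\chi(n-\hat T_\pi n)].
\end{gathered}
\label{quarter}
\end{equation}
Constancy of $h$ at $x$ and $x+\pi$ requires $n=Ce^{y}$ and $\hat T_\pi n=Ce^{-y}$, where $C$ is a
constant and $2\chi y=p\sin(2\chi C\sinh y)$. This analytic equation has bounded roots, hence finitely
many. Every stationary stripe of critical period therefore takes finitely many values, however small
$p-1$ may be. The sinusoidal stripes of the AEs can only appear once the degeneracy is lifted.

This suggests looking for step profiles also in two dimensions. Let the plane be divided into $N$
congruent periodic sets, such that the indicator function $\omega$ of one of them satisfies:
\begin{equation}
\Lo\Big(\omega-\frac1N\Big)=e^{i\Theta_N}\Big(\omega-\frac1N\Big),\quad
4\sin^2\frac{\Theta_N}{2}=N.
\label{tiling}
\end{equation}
Equal stripes and the checkerboard realize $N=2$. The regular three- and four-colourings of a hexagonal
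tiling realize $N=3$ and $N=4$, at the wavenumbers listed in Table~\ref{tab} \cite{SM}. We set $n=n_0$
where $\omega=1$ and $n=n_1$ elsewhere. In terms of the phase step $\psi=\chi(n_1-n_0)$:
\begin{equation}
n_1=1+\frac{\psi}{N\chi},\qquad n_0=1-\frac{(N-1)\psi}{N\chi}.
\label{levels}
\end{equation}
The field $E=e^{i\chi n_1}[1+(e^{-i\psi}-1)\Lo\omega]$ also has two levels, $E_0$ and $E_1$. Where
$\omega=0$, Eq.~(\ref{tiling}) gives $\Lo\omega=1/(1-e^{-i\Theta_N})$. Together with power
conservation, this yields:
\begin{equation}
|E_1|^2=\frac4N\sin^2\frac{\psi-\Theta_N}{2},\quad |E_0|^2=N-(N-1)|E_1|^2.
\label{fields}
\end{equation}
Equating $h$ on the two levels reduces Eq.~(\ref{model}), without approximation, to one condition:
\begin{equation}
\ln\frac{n_1}{n_0}=\frac{p}{\chi}\left[\cos(\psi-\Theta_N)-\cos\Theta_N\right].
\label{exact}
\end{equation}
Equations (\ref{levels}) and (\ref{exact}) give $p$ explicitly along each branch. For $N=2$, with
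$n_{1,0}=1\pm m$, they take a Curie-Weiss form:
\begin{equation}
m=\tanh\left[\frac{p}{2\chi}\sin(2\chi m)\right].
\label{cw}
\end{equation}
For $N=3$ the state is $\mathbf{H}^+$ if $n_0>n_1$ and $\mathbf{H}^-$ otherwise. Exact
$\mathbf{H}^\pm$ states with four levels also exist at $q=1$ \cite{SM}. For $N=4$ and $n_1>n_0$ the
dense tiles occupy a kagome lattice. All harmonics of this state have $\sin\Theta=0$, so it has no
linear gain and is invisible to an expansion about threshold.

\begin{table}
\caption{Exact phases, with their fundamental wavenumber $q$, Talbot phase $\Theta_N$, and stability
domain around $\chi_N=(N-1)\Theta_N/N$ at strong pump. The conditions are necessary and sufficient up
to corrections exponentially small in $p$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccc}
Phase & $N$ & $q$ & $\Theta_N$ & $\chi_N$ & Stable for\\ \hline
$\mathbf{S}$ & 2 & $1$ & $\frac{\pi}{2}$ & $\frac{\pi}{4}$ &
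$|\sin(\chi-\frac{\pi}{4})|<\frac{1}{2p}$\\[3pt]
$\mathbf{H}^-$ & 3 & $\frac{2}{\sqrt3}$ & $\frac{2\pi}{3}$ & $\frac{4\pi}{9}$ &
$|\sin(\frac{3\chi}{4}-\frac{\pi}{3})|<\frac{1}{\sqrt3\,p}$\\[3pt]
Kagome & 4 & $\sqrt2$ & $\pi$ & $\frac{3\pi}{4}$ &
$|\cos\frac{2\chi}{3}|<\frac{3}{4p}$
\end{tabular}
\end{ruledtabular}
\end{table}

We now turn to stability. A density perturbation $u$ of any stationary state obeys
$\partial_tu=-\Do\Mo u$, where $\Do=-\nabla\cdot n\nabla$ and:
\begin{equation}
\Mo u=\frac un+\frac{ip}{2}\left[E^*\Lo(e^{i\chi n}u)-E\Lo^{-1}(e^{-i\chi n}u)\right].
\label{M}
\end{equation}
We let $u$ be a square-integrable Bloch wave with arbitrary two-dimensional wavevector, conserving the
atom number. The operator $\Do$ is positive on such waves and defines the norm
$\|u\|_*^2=\langle u,\Do^{-1}u\rangle$, where the product is an average over the cell. Since $\Lo$ is
unitary:
\begin{equation}
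-\frac12\frac{d}{dt}\|u\|_*^2=\mathrm{Re}\langle u,\Mo u\rangle
\geq\Big\langle u,\frac un\Big\rangle-p\|Eu\|\|u\|.
\label{energy}
\end{equation}
For any $\tau>0$ we have $2\|Eu\|\|u\|\leq\tau\|u\|^2+\|Eu\|^2/\tau$. Thus all perturbations decay if
there is a constant $\tau$ such that, on every level of the pattern:
\begin{equation}
p\,n\left(\tau^2+|E|^2\right)<2\tau .
\label{crit}
\end{equation}
For the uniform state this reproduces the exact threshold $p<1$. A pattern can satisfy it above
threshold by placing its atoms where the feedback light is weak.

For $N=2$, consider the line on which $n|E|$ is equal on the two levels, $\tan(\chi m)=m$. By
Eq.~(\ref{cw}) it reads:
\begin{equation}
\chi=\frac{\arctan m}{m},\quad p=\frac{1+m^2}{m^2}\arctan m\,\artanh m,
\label{line}
\end{equation}
and for $0<m<1$ it runs from $(\chi,p)=(1,1)$ to $(\pi/4,\infty)$. On this line
$|E_{1,0}|^2=(1\mp m)^2/(1+m^2)$. Choosing $\tau^2=(1-m^2)/(1+m^2)$ gives $n(\tau^2+|E|^2)=2\tau^2$ on
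both levels, so that Eq.~(\ref{crit}) becomes $p\tau<1$. This holds for all $m$, because \cite{SM}:
\begin{equation}
\arctan m\,\artanh m\leq\artanh m^2<\frac{m^2}{\sqrt{1-m^4}}.
\label{ineq}
\end{equation}
Hence, \textit{for every $p>1$, the exact stripes are linearly stable in an open interval of $\chi$}.
The inversion-symmetric point of Ref.~\cite{Baio2021} is the tip of a stability domain that reaches
infinite pump. As Eq.~(\ref{crit}) involves only the levels, the same conclusion holds for the
checkerboard.

The edges of the domains are set by the local gains $G_j=p\,n_j|E_j|$. For the honeycomb and kagome
states, with $\chi>0$, $0<\psi<2\pi$ and $p\geq9$, we show that Eq.~(\ref{crit}) is optimal
\cite{SM}. They are stable for $G_1<1$ and unstable for $G_1>1$, so their exact boundary is:
\begin{equation}
2p\left(1+\frac{\psi}{N\chi}\right)\left|\sin\frac{\psi-\Theta_N}{2}\right|=\sqrt N .
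\label{boundary}
\end{equation}
Stable states also exist at lower pump, for all $p\geq2.7$ ($\mathbf{H}^-$) and $p\geq4.4$ (kagome). In
the $\mathbf{S}$ phase only half of the light scattered by the dense bands returns to them, and the
strong-pump boundary moves to $G_1=\sqrt2$ \cite{SM}. In all three cases $n_0$ is exponentially small
at large $p$, so that $\psi\to N\chi/(N-1)$ and we obtain the domains in Table~\ref{tab}. At their
centres $E_1=0$: the atoms diffract all the feedback light into the voids of their own lattice. For
$b_0=110$ the centres lie at $\Delta\approx70$, $39$ and $23$, within the range considered in
Ref.~\cite{Baio2021}.

Sufficiently close to threshold, any splitting of the Talbot orders becomes important. We describe this
regime by a Fourier filter in the feedback loop that transmits $q<q_a$, with $2<q_a<\sqrt5$. Let
$\mu=p-1$ and $\lambda=1-\chi$, and write:
\begin{equation}
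n=1+\rho+\sum_{j=1}^3\left(A_je^{i\qv_j\cdot\rp}+\textrm{c.c.}\right)+\dots,
\end{equation}
where the $\qv_j$ are unit vectors adding up to zero and $\rho$ is a large-scale density modulation.
The phases compete when $A_j$, $\lambda$ and the envelope gradients are of order $\epsilon$, while
$\mu$ and $\rho$ are of order $\epsilon^2$. A multiple-scale expansion keeping all terms of leading
order gives \cite{SM}:
\begin{align}
\partial_tA_j={}&\Big(\mu+\rho-\tfrac12\hat X_j^2\Big)A_j+(\lambda+\hat X_j)(A_k^*A_l^*)\nonumber\\
&-\Big[\tfrac52|A_j|^2+4|A_k|^2+4|A_l|^2\Big]A_j,\label{AE}\\
\partial_t\rho={}&\nabla^2\Big(\rho-\sum_j|A_j|^2\Big),\label{AErho}
\end{align}
where $\hat X_j=i\pi\qv_j\cdot\nabla$ and $j,k,l$ are distinct. Quadratic gradient terms
\cite{Brand1989,Echebarria1998} and conserved modes \cite{Matthews2000} are familiar from other
pattern-forming systems. Both are absent from the AEs of Ref.~\cite{Baio2021}, although here they are
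of the same order as the cubic terms.

The gradient term changes the stripe boundary. Take stripes with $|A_1|=A$ and $\hat X_1A_1=X_1A_1$, so
that $5A^2=2\mu-X_1^2$. Plane-wave perturbations of $(A_2,A_3^*)$ have independent detunings $X_2,X_3$
and evolve with the matrix:
\begin{equation}
\begin{pmatrix}-\eta-X_2^2/2&(\lambda+X_2)A\\(\lambda+X_3)A&-\eta-X_3^2/2\end{pmatrix},\quad
\eta=4A^2-\mu .
\label{matrix}
\end{equation}
Its eigenvalues are complex for $X_2=-X_3>|\lambda|$, so the AEs are not a gradient flow. At
$X_2=X_3=A\,\mathrm{sgn}\lambda$ one eigenvalue is $A(|\lambda|-A)+X_1^2/2$, and stripes of any period
are therefore unstable if $A<|\lambda|$. Conversely, for $X_1=0$ and $A>|\lambda|$ the negative diagonal
dominates each row for all $X_2,X_3$. The remaining perturbations of the stripes, and all sidebands of
the hexagons, are treated in \cite{SM}, mainly through sum-of-squares identities. For patterns of
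critical period above threshold, the stability domains are, to leading order as $\chi\to1$:
\begin{equation}
\mathbf{S}:\ p-1>\tfrac52(1-\chi)^2,\qquad
\mathbf{H}^\pm:\ p-1<4(1-\chi)^2,
\label{cusp}
\end{equation}
with $\mathbf{H}^+$ for $\chi<1$ and $\mathbf{H}^-$ for $\chi>1$. In the same limit, the coefficients
printed in the preprint of Ref.~\cite{Baio2021} give the prefactors $0.24$ and $1.02$. Part of this
difference comes from the cubic coefficients. However, three real AEs would give $10/9$ instead of $5/2$
even with our coefficients, because the perturbation that destroys the stripes lies off the critical
ring.

The conserved mode also provides a route to localization that needs no three-wave mixing. In one
dimension Eq.~(\ref{AE}) holds for any $\chi$, with $5/2$ replaced by $(1+4\chi^2)/2$ \cite{SM}, so that
periodic stripes are always supercritical. A localized stationary state, however, has $\rho=|A_1|^2$,
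which lowers the cubic coefficient to $(4\chi^2-1)/2$. This is the mechanism of
Ref.~\cite{Matthews2000}. For $|\chi|<1/2$ and $\mu<0$ it yields the envelope soliton:
\begin{equation}
A_1=2\sqrt{\frac{-\mu}{1-4\chi^2}}\;\mathrm{sech}\frac{\sqrt{-2\mu}\,x}{\pi},
\end{equation}
whose stability we do not address.

In summary, the optomechanical SFM model has exact stripe, checkerboard, hexagon, honeycomb and kagome
states at finite amplitude. Stable stripes exist at every pump above threshold, and the strong-pump
boundaries of three phases follow in closed form. With a filter, the competition near $\chi=1$ is
governed by Eqs.~(\ref{AE}) and (\ref{AErho}), which lead to the boundaries in Eq.~(\ref{cusp}).

Several questions remain open. Our stability results are linear and do not cover finite displacements of
the density steps. At intermediate pump the stripe domain is only bracketed by sufficient and necessary
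conditions, and we have no stability proof for the exact $\mathbf{H}^+$ states. We have also not shown
that the step profiles survive a finite aperture or cloud thickness \cite{Firth2017}, which will round
their edges. Opening the filter gradually would connect the two regimes solved here. The kagome state is
a distinctive target for such a study, since it has to be seeded at a wavenumber where the uniform cloud
has no gain.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}\textbf{\large Supplemental Material}\end{center}

\section*{Talbot tilings}

We verify Eq.~(\ref{tiling}). For equal stripes of period $2\pi$, the function $\omega-1/2$ has only
odd harmonics, on which $\Lo=i$. For the checkerboard, $\omega-1/2=\frac12\mathrm{sgn}(\cos x+\cos y)$
has only harmonics $(j,l)$ with $j+l$ odd. These have $j^2+l^2\equiv1\pmod4$, and again $\Lo=i$.

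On a hexagonal lattice whose fundamental has phase $\Theta$, the harmonic $(j,l)$ acquires the factor
$e^{i\Theta Q}$, with $Q=j^2+jl+l^2$. For $\Theta=2\pi/3$ we have $Q\equiv(j-l)^2\pmod 3$. The factor is
then $1$ on the index-3 sublattice $j\equiv l\pmod3$ and $e^{2\pi i/3}$ elsewhere. For $\Theta=\pi$ it
is $1$ on the index-4 sublattice with $j,l$ even and $-1$ elsewhere. In both cases:
\begin{equation}
\Lo=\hat P+e^{i\Theta_N}(1-\hat P),
\label{proj}
\end{equation}
where the projector $\hat P$ averages over $N$ translations belonging to a finer triangular lattice.
These translations permute the $N$ colours of its hexagonal Wigner-Seitz tiling. Hence
$\hat P\omega=1/N$, which proves Eq.~(\ref{tiling}).

At $q=1$ the factor $i^Q$ has period 4 in $j$ and $l$. Therefore $\Lo$ is a combination of 16
translations, and it preserves functions that are constant on the 16 corresponding tiles of the cell.
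Hexagonal symmetry groups the tiles into orbits of sizes $1,6,6,3$. Sampling the symmetric cosine sums
with $Q=0,1,3,4$ at the tile centres gives the eigenvectors:
\begin{equation}
(1,1,1,1),\quad c=(3,1,-1,-1),\quad(3,-1,1,-1),\quad(3,-1,-1,3),
\end{equation}
with eigenvalues $1,i,-i,1$. Constancy of $h$ thus reduces exactly to three equations for three
amplitudes, with Jacobian $\mathrm{diag}(1-p,1+p,1)$ at the uniform state. A simple eigenvalue crosses
zero transversally at $p=1$, so a branch $n=1+ac+O(a^2)$ bifurcates there \cite{Crandall1971}.
Projecting Eq.~(\ref{expand}) below on $c$, with $\langle c^2\rangle=\langle c^3\rangle=3/2$, gives
$p-1=-(1-\chi)a/2+O(a^2)$. The two signs of $a$ correspond to $\mathbf{H}^\pm$.

\section*{Stability of the exact phases}

\textit{Proof of Eq.~(\ref{ineq}).} The derivative of $\arctan m\,\artanh m$ is $B/(1-m^4)$, with
$B=(1-m^2)\artanh m+(1+m^2)\arctan m$. Since $B(0)=0$ and $B'=2-2m(\artanh m-\arctan m)\leq2$, we have
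$B\leq2m$. Integration gives the first inequality. The second is $t<\sinh t$ at $t=\artanh m^2$.

\textit{Honeycomb and kagome states: stability.} Let $P=pn_1$ and $\xi=n_1/n_0>1$. Using
$\psi=\chi n_1(1-1/\xi)$, Eq.~(\ref{exact}) becomes:
\begin{equation}
\frac{\ln\xi}{1-1/\xi}=\frac{PN(1-|E_1|^2)}{2\psi}.
\label{xi}
\end{equation}
With $\tau=1/P$, Eq.~(\ref{crit}) reads $G_1<1$ on the dense level and $1+P^2|E_0|^2<2\xi$ on the
dilute one. We show that the first condition implies the second when $p\geq9$ and $0<\psi<2\pi$. In
this case $P>9$ and $|E_1|<1/9$, so Eq.~(\ref{fields}) gives $|\psi-\Theta_N|<0.223$. The right-hand
side of Eq.~(\ref{xi}) then exceeds $0.587P>5.28$ for both $N=3$ and $N=4$. The left-hand side increases
with $\xi$ and is below $4.66$ at $\xi=100$. Hence $\xi>100$ and $\ln\xi>0.58P$. The claim follows from
$|E_0|^2\leq4$ and $2e^{0.58P}>1+4P^2$, which holds for $P\geq9$.

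For lower pumps take $\psi=\Theta_N$, so that $E_1=0$, and choose $\tau$ just below $2/P$.
Equation~(\ref{crit}) then requires $\xi>1+NP^2/4$ or, by Eq.~(\ref{xi}):
\begin{equation}
\frac{(\xi-1)^3}{\xi^2\ln^2\xi}>\frac{\Theta_N^2}{N}.
\end{equation}
The left-hand side increases for $\xi>e^2$. The inequality holds at $\xi=12$ for $N=3$, where
$p\approx2.63$, and at $\xi=34$ for $N=4$, where $p\approx4.32$. Since $p\to\infty$ with $\xi$, every
larger pump admits a stable state.

\textit{Honeycomb and kagome states: instability.} A bound $\|u(t)\|_*\leq Ce^{\nu t}\|u(0)\|_*$, valid
for all Bloch vectors, would imply $\|(z+\Do\Mo)u\|_*\geq(z-\nu)\|u\|_*/C$ for $z>\nu$. We exclude every
such bound by constructing Bloch waves with:
\begin{equation}
\|(z+\Do\Mo)u\|_*=o(z)\|u\|_*,\qquad z\to+\infty .
\label{quasi}
\end{equation}
For a function $f$ with the periodicity of the pattern:
\begin{equation}
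\Lo^{\pm1}\big(e^{i\Kv\cdot\rp}f\big)=e^{i\Kv\cdot\rp}e^{\pm i\pi K^2/2}\,(\Lo^{\pm1}f)(\rp\pm\pi\Kv).
\label{bloch}
\end{equation}
Let $f$ be a smooth bump inside each tile of one dense colour, minus its translate in a second dense
colour. Then $\hat Pf=0$, and $\Lo f=e^{i\Theta_N}f$ by Eq.~(\ref{proj}). Take $\pi\Kv$ close to a long
lattice vector of the pattern. A change of $K$ by about $2/K$ advances $\pi K^2/2$ by $2\pi$. We can
therefore impose
\begin{equation}
E_1^*\,e^{i(\chi n_1+\Theta_N+\pi K^2/2)}=i|E_1|
\end{equation}
with a residual shift $\mathbf a=O(1/K)$, while keeping $\Kv$ at a distance of at least order $1/K$ from
the reciprocal lattice. For $u=e^{i\Kv\cdot\rp}f$, Eq.~(\ref{M}) gives:
\begin{equation}
n_1\Mo u=e^{i\Kv\cdot\rp}\Big\{f-\tfrac12G_1\big[f(\rp+\mathbf a)+f(\rp-\mathbf a)\big]\Big\}.
\end{equation}
This function vanishes near the steps, so $\Do$ acts on it as $-n_1\nabla^2$. It follows that
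$-\Do\Mo u=K^2(G_1-1)u+e^{i\Kv\cdot\rp}O(K)$, with a smooth periodic remainder. Fourier coefficients of
smooth functions decay faster than any power. Hence $\|u\|_*$ is of order $1/K$ and the remainder is
$O(1)$ in the same norm. For $G_1>1$ this is Eq.~(\ref{quasi}) with $z=K^2(G_1-1)$, which completes the
proof of Eq.~(\ref{boundary}).

\textit{Stripes: stability.} Let $f$ be supported on one level. Then $f$ and $\hat T_\pi f$ have
disjoint supports, and Eq.~(\ref{quarter}) shows that $|\Lo^{\pm1}f|^2$ has period $\pi$. By
Eq.~(\ref{bloch}), each level receives exactly half of the power, for every $\Kv$. If $\alpha_j$ is the
norm of $u$ on level $j$, Eq.~(\ref{energy}) can therefore be replaced by:
\begin{equation}
\mathrm{Re}\langle u,\Mo u\rangle\geq\frac{\alpha_0^2}{n_0}+\frac{\alpha_1^2}{n_1}
-\frac{p}{\sqrt2}\big(|E_0|\alpha_0+|E_1|\alpha_1\big)(\alpha_0+\alpha_1).
\end{equation}
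Since $|E_0|+|E_1|\leq2$, this form is positive definite if:
\begin{equation}
G_1<\sqrt2,\qquad(\sqrt2-G_0)(\sqrt2-G_1)>p^2n_0n_1 .
\label{Ssuff}
\end{equation}

\textit{Stripes: instability.} Take $u=e^{iky}f(x)$ with $f(x+2\pi)=-f(x)$. On the harmonic $j+1/2$ the
propagator equals $e^{i\theta}i^{j(j+1)}$, with $\theta=\pi/8+\pi k^2/2$. Since
$i^{j(j+1)}=\sqrt2\cos[\pi(2j+1)/4]$, we have:
\begin{equation}
\Lo^{\pm1}=e^{\pm i\theta}\hat J,\qquad\hat J=(\hat T_{\pi/2}+\hat T_{-\pi/2})/\sqrt2 .
\end{equation}
Let the dense band be $0<x<\pi$. Let $\beta_0$ be a smooth bump in $(0,\pi/2)$, extended
antiperiodically, and let $\beta_l$ be its translate by $l\pi/2$. The functions $f_1=\beta_0+\beta_1$
and $f_0=\beta_2-\beta_3$ live on the dense and dilute levels respectively, and
$\hat Jf_{1,0}=(f_1\pm f_0)/\sqrt2$. With $\delta=\chi m$, the stationary field is
$E_{1,0}=e^{i\chi}(\cos\delta\mp\sin\delta)$. Thus $n\Mo$ maps the span of $f_1$ and $f_0$ into itself,
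as a real matrix with:
\begin{equation}
\det(n\Mo)=1-\frac{g_1-g_0}{\sqrt2}-g_1g_0,\qquad
g_{1,0}=p(1\pm m)(\cos\delta\mp\sin\delta)\sin(\theta\pm\delta).
\label{Snec}
\end{equation}
If the determinant is negative for some $\theta$, there is a real eigenvalue $-\kappa<0$. Its
eigenfunction vanishes near the steps and satisfies $-\Do\Mo u=\kappa(k^2-\partial_x^2)u$. Letting
$k\to\infty$ at fixed $\theta$ modulo $2\pi$ gives Eq.~(\ref{quasi}), so the stripes are unstable.

At strong pump $n_0$, $G_0$ and $g_0$ are exponentially small. Equations (\ref{Ssuff}) and (\ref{Snec})
then both place the boundary at $G_1=\sqrt2$. Inserting $n_1\to N/(N-1)$ and $\psi\to N\chi/(N-1)$ in
$G_1<\sqrt2$ ($N=2$) and $G_1<1$ ($N=3,4$) gives Table~\ref{tab}.

\section*{Derivation of the amplitude equations}

Write $n=1+u$ and $\Lo=\Co+i\So$, where $\Co$ and $\So$ multiply transmitted harmonics by $\cos\Theta$
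and $\sin\Theta$, and blocked ones by zero. Up to a constant and terms of order $u^4$:
\begin{equation}
h=(1-p\So)u-\frac{u^2}{2}+\frac{p\chi}{2}\Big[(\So u)^2+(\Co u)^2-\Co u^2\Big]
+\frac{u^3}{3}+\frac{p\chi^2}{2}\Big[\tfrac13\So u^3+(\So u)\,\Co u^2-(\Co u)\,\So u^2\Big].
\label{expand}
\end{equation}
Let $u=v+\rho+w+\dots$, where $v=O(\epsilon)$ contains the critical modes and $w=O(\epsilon^2)$ the
damped harmonics, and let $\partial_t=O(\epsilon^2)$. Near $\qv_j$ we have $\Theta=\pi/2-\hat X_j$, so
that $\Co\simeq\hat X_j$ and $\So\simeq1-\hat X_j^2/2$. All harmonics of $v^2$ pass the filter.

At second order, $h$ must vanish on the damped harmonics, while its slow part remains:
\begin{equation}
(1-\So)w=\tfrac12(1-\chi+\chi\Co)v^2,\qquad h_{\rm slow}=\rho-\sum_j|A_j|^2 .
\end{equation}
Since $\nabla h=O(\epsilon^3)$, the term $\nabla\cdot(u\nabla h)$ is $O(\epsilon^4)$ on the critical
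modes and $O(\epsilon^5)$ on the slow one, and is negligible in both cases. The slow part of
Eq.~(\ref{model}) is then Eq.~(\ref{AErho}). The critical part is $\partial_tv=-h$, with $h$ given by
the critical projection of:
\begin{equation}
(1-p\So)v-\tfrac12(\lambda+\chi\Co)v^2-\rho v-v(1-\chi\So)w
+\Big(\frac13+\frac{\chi^2}{6}\Big)v^3+\frac{\chi^2}{2}v\,\Co v^2 .
\end{equation}
The first three terms give the first line of Eq.~(\ref{AE}). The others equal $v$ times $v^2$, with each
harmonic of $v^2$ weighted by:
\begin{equation}
\gamma(\Theta)=\frac13+\frac{\chi^2}{6}+\frac{\chi^2}{2}\cos\Theta
-\frac{(1-\chi\sin\Theta)(1-\chi+\chi\cos\Theta)}{2(1-\sin\Theta)} .
\end{equation}
The last term comes from $w$ and is omitted for slow and critical harmonics. In particular, the slow
part of $v^2$ has weight $\gamma_0=(1+2\chi^2)/3$. As a check, a square wave $v=\pm m$ has constant
$v^2$, and Eq.~(\ref{cw}) indeed gives $p-1=\gamma_0m^2+O(m^4)$.

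The self-coupling is $2\gamma_0+\gamma(2\pi)=(1+4\chi^2)/2$. In one dimension there is no resonant
quadratic term, so this result does not require small $\lambda$. The cross-coupling of two modes
$\qv,\qv'$ is $2(\gamma_0+\gamma_++\gamma_-)$, where $\gamma_\pm$ are the weights at $\qv\pm\qv'$. At
$\chi=1$ we have $\gamma_0=1$, and every other weight equals $1/2$. The self-coupling is therefore $5/2$
and the cross-coupling is $4$ at every angle.

\section*{Sideband stability near threshold}

We consider patterns of critical period with $\mu>0$, and write $\partial_j=\pi\qv_j\cdot\nabla$.

\textit{Hexagons.} These have $A_j=A$ real, with $\mu=\frac{21}{2}A^2-\lambda A$. Set
$A_j=A(1+a_j+i\phi_j)$, $s=\sum_ja_j$, $\Phi=\sum_j\phi_j$ and $\zeta=2\lambda A-3A^2$. Linearization of
Eqs.~(\ref{AE}) and (\ref{AErho}) gives:
\begin{align}
\partial_ta_j&=\rho+\tfrac12\partial_j^2a_j+A\,\partial_j(\Phi-\phi_j)-\zeta a_j+(\lambda A-8A^2)s,
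\nonumber\\
\partial_t\phi_j&=\tfrac12\partial_j^2\phi_j+A\,\partial_j(s-a_j)-\lambda A\Phi,\\
\partial_t\rho&=\nabla^2(\rho-2A^2s).\nonumber
\end{align}
Define $W=\frac12\langle\sum_j(a_j^2+\phi_j^2)+\rho(-\nabla^2)^{-1}\rho/2A^2\rangle$, where the brackets
denote a spatial average. After integration by parts the terms $a_j\partial_j\phi_j$ cancel, and
completing the squares gives:
\begin{align}
-\frac{dW}{dt}=\Big\langle&\frac12\sum_j(\partial_ja_j+A\Phi)^2+\frac12\sum_j(\partial_j\phi_j+As)^2
+\frac{(\rho-2A^2s)^2}{2A^2}\nonumber\\
&+\zeta\Big[\frac{\Phi^2}{2}+\sum_j\Big(a_j-\frac s3\Big)^2\Big]+\frac{\mu}{3}s^2\Big\rangle .
\end{align}
For $\zeta>0$ this vanishes only if $a_j=\rho=\Phi=\partial_j\phi_j=0$, that is, for rigid translations.
For $\zeta<0$, uniform perturbations of the $a_j$ with $s=0$ grow at the rate $-\zeta$. The stability
condition is thus $0<A/\lambda<2/3$. It fixes the sign of $A$ and is equivalent to $\mu<4\lambda^2$ on
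that branch.

\textit{Stripes.} Perturbations of $A_2$ and $A_3$ are covered by Eq.~(\ref{matrix}). For
$A_1=A(1+a+i\phi)$ we have $\partial_ta=\rho+\frac12\partial_1^2a-5A^2a$,
$\partial_t\phi=\frac12\partial_1^2\phi$ and $\partial_t\rho=\nabla^2(\rho-2A^2a)$. The same functional
now obeys:
\begin{equation}
-\frac{dW}{dt}=\Big\langle\tfrac12(\partial_1a)^2+\tfrac12(\partial_1\phi)^2
+\frac{(\rho-2A^2a)^2}{2A^2}+3A^2a^2\Big\rangle .
\end{equation}
Only zigzag deformations are neutral at this order. To resolve them, we linearize Eq.~(\ref{expand})
about $u=2A\cos x+A^2\cos2x$ in the basis $e^{iky}(\sin x,\sin2x)$, with $\vartheta=\pi k^2/2=O(A^2)$.
Omitting higher-order terms independent of $\vartheta$, whose net effect vanishes by translation
invariance, the matrix of $\Mo$ is:
\begin{equation}
\begin{pmatrix}A^2+\vartheta^2/2&-A(1-2\chi\vartheta)\\-A&1-\vartheta\end{pmatrix}.
\end{equation}
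Eliminating the second harmonic gives the damping rate $\vartheta^2/2+(2\chi-1)A^2\vartheta$, which is
positive near $\chi=1$.

\textit{Other orientations.} A critical mode outside the hexagonal triad grows at the rate
$\mu-4\sum_j|A_j|^2$. This equals $-3A^2/2$ for stripes and $-\lambda A-3A^2/2$ for hexagons, and is
negative in both domains. This completes the derivation of Eq.~(\ref{cusp}).

\end{document}
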